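# The Novikov complex of a circle-valued Morse function by general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranicki's isomorphism between the Novikov complex of a circle-valued Morse function and the algebraic complex of Farber and Ranicki is obtained by intersecting cells with stable manifolds and reading off the leading term. The isomorphism is simple modulo units with leading coefficient 1. An example shows that there need be no simple isomorphism in the stricter sense originally asserted.

## Introduction

The chain complex of a Morse function on a compact cobordism can be computed either from flow lines or from handles. For a circle-valued Morse function the two methods give different complexes. Counting flow lines in the infinite cyclic cover gives power series, while the handles of a fundamental domain give rational expressions. Ranicki [R] showed that the two complexes are nevertheless isomorphic. This paper gives a short proof.

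Let $f:M\to S^1=\mathbb R/\mathbb Z$ be a Morse function on a closed $m$-manifold, with connected infinite cyclic cover $\overline M$ and universal cover $\widetilde M$. The lift of $f$ to either cover will be called the *height*. Choose $z\in\pi=\pi_1(M)$ lowering the height by 1, and write
$$A=\mathbb Z[\pi_1(\overline M)],\qquad \Lambda=\mathbb Z[\pi]=A_\alpha[z,z^{-1}],\qquad P=A_\alpha[[z]],\qquad \widehat\Lambda=P[z^{-1}],$$
where $az=z\alpha(a)$. A square matrix over $P$ which is congruent to $1$ modulo $z$ is invertible, by the geometric series. Let $\Sigma$ be the set of square matrices over $A_\alpha[z]$ which are invertible modulo $z$. The Cohn localization $\Lambda_\Sigma=\Sigma^{-1}\Lambda$ therefore maps to the Novikov ring $\widehat\Lambda$.

Fix a gradient $v$ of $f$, for some Riemannian metric, whose stable and unstable manifolds are transverse. The flow will always be that of $-v$. Orient the unstable manifolds in $M$ and lift the orientations. The *Novikov complex* $C^{Nov}=C^{Nov}(M,f,v)$ ([N], [P1]) consists in degree $i$ of the formal integer combinations of index $i$ critical points in $\widetilde M$ with finitely many terms above each height. Its differential is
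$$dp=\sum_q n(p,q)\,q,$$
with $n(p,q)$ the signed number of flow lines from $p$ to $q$.

Cutting $M$ along a regular level $N=f^{-1}(0)$ gives a cobordism $M_N\subset\overline M$, with heights in $[0,1]$. Lifts of the critical points to $\widetilde M_N\subset\widetilde M$ form a $\widehat\Lambda$-basis of $C^{Nov}$. A $CW$ structure on $N$ and the handles of $M_N$ give based $A$-module complexes $D=C(\widetilde N)$ and $E=C(\widetilde M_N)$, with $E_i=D_i\oplus F_i$ and
$$d_E=\begin{pmatrix}d_D&c\\0&d_F\end{pmatrix},\qquad g=\begin{pmatrix}1\\0\end{pmatrix}:D\to E,\qquad h=\begin{pmatrix}h_D\\h_F\end{pmatrix}:z^{-1}D\to E.$$
Here $F$ is the Morse–Smale complex of $M_N$, and $g$ is induced by the inclusion of the bottom. The *chain approximation* $h$ is any chain map in the homotopy class of the inclusion of the top (see 4.1). The complex $C^{FR}(h)=C^{FR}(M,f,v,h)$ of Farber and Ranicki [FR] has modules $\Lambda_\Sigma\otimes_AF_i$ and differential
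$$\widehat d=d_F+zh_F(1-zh_D)^{-1}c.$$
The approximation $h$ is *gradient-like* if the coefficients in the power series expansion of $\widehat d$ are the numbers $n(p,q)$.

**Isomorphism Theorem 4.4.** *For every transverse gradient $v$, every $CW$ structure on $N$ and every chain approximation $h$ there is an isomorphism of chain complexes*
$$I_h:\widehat\Lambda\otimes_{\Lambda_\Sigma}C^{FR}(h)\ \cong\ C^{Nov}$$
*whose matrices have entries in $P$ and are congruent to $1$ modulo $z$. If $h$ is gradient-like there is a basis-preserving isomorphism.*

Torsion over $R=\Lambda_\Sigma$ or $\widehat\Lambda$ will be measured in $K_1(R)/\{\pm\pi\}$. Put
$$\Delta(h)=\sum_i(-1)^i\,\tau\big(1-zh_D:R\otimes_AD_i\to R\otimes_AD_i\big).$$

**Invariance Theorem 4.5.** *Let $h,h'$ be chain approximations for $(f,v)$, for any two regular levels with any $CW$ structures. There is an isomorphism $C^{FR}(h)\cong C^{FR}(h')$ over $\Lambda_\Sigma$ with torsion $\Delta(h)-\Delta(h')$.*

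The Isomorphism Theorem for Pajitnov's rational form $C^{Paj}$ of the Novikov complex follows (Corollary 4.6).

These are Theorems 6.10 and 6.7 of [R], with one necessary correction. It is asserted there that the isomorphisms have zero torsion in $K_1(R)/\{\pm\pi\}$. *That assertion is false*: in Example 4.7 no isomorphism has zero torsion. The statements above show that the torsion does vanish once the matrices congruent to $1$ modulo $z$ are also factored out. This is the sense of simplicity used for the Novikov complex in [P1].

The proof in [R] uses chain isotopies, a gluing formula for Morse–Smale complexes, and a direct limit followed by an inverse limit of isomorphisms. Cornea and Ranicki [CR, 2.10] gave another proof, for the data obtained by splitting $f$ along a Morse function on $N$, using their theory of Morse cobordisms. None of these constructions is needed here. The function and the gradient are never deformed, and the equivalence of $C^{Nov}$ with the chain complex of $\widetilde M$ is deduced rather than assumed.

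The tools themselves are known. The intersection chain map is due, for triangulations, to Hutchings and Lee [HL] and Schütz [S1]. The closest earlier argument is in [S1, §4.1], where this map is compared with the Farber–Ranicki complex for gradients satisfying Pajitnov's cellularity condition. Recognizing an isomorphism by its leading term is also the principle behind the rigidity theorems of [CR]. The observation made here is that on a suitable cell model of $M$ the leading term can be read off for every $v$ and $h$.

Section 1 embeds a cokernel in an algebraic mapping cone, and §2 constructs the intersection map. Section 3, which is not needed for 4.4, passes from $\widehat\Lambda$ to $\Lambda_\Sigma$. The theorems are proved in §4.

In outline, the argument runs as follows. The manifold $M$ has a cell model with three kinds of cells: those of $N$, the cylinders on them, and one cell $e_p$ for each critical point. Cancelling the first two kinds against each other leaves $C^{FR}(h)$ as a subcomplex, with generators
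$$s(p)=e_p+\text{cylinder cells}.$$
Intersecting cells with stable manifolds gives a chain map $J$ to $C^{Nov}$. The cylinder cells lie below the fundamental domain and the flow goes down, so they contribute only multiples of $z$. The cell $e_p$ contributes $p$ modulo $z$. Hence $Js\equiv1$ modulo $z$, and $Js$ is an isomorphism.

## 1. The cokernel as a subcomplex of the cone

This section proves the deformation lemma of [FR] (see also [R, 1.8 (i)]) in the form required. Complexes are bounded, based and f.g. free over a ring $R$. The torsion of chain equivalences, taken here in $K_1(R)/\{\pm1\}$, is homotopy invariant and additive under composition. For an isomorphism $w$ it is $\sum(-1)^i\tau(w_i)$.

The *algebraic mapping cone* of $\phi:D\to E$ is given by
$$\mathcal C(\phi)_i=E_i\oplus D_{i-1},\qquad d(x,y)=(d_Ex+\phi y,\,-d_Dy).$$
It has a projection $\mathrm{pr}:\mathcal C(\phi)\to\operatorname{coker}(\phi)$, $(x,y)\mapsto[x]$.

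**Proposition 1.1.** *Let $E_i=D_i\oplus F_i$ and $d_E=\left(\begin{smallmatrix}d_D&c\\0&d_F\end{smallmatrix}\right)$. Let $\phi=\left(\begin{smallmatrix}u\\t\end{smallmatrix}\right):D\to E$ be a chain map with each $u:D_i\to D_i$ invertible.*

(i) *The inclusions $F_i\to E_i$ identify $\operatorname{coker}(\phi)$ with the complex $\widehat F=(F_i,\ \widehat d=d_F-tu^{-1}c)$.*

(ii) *The formula $s(x)=(x,-u^{-1}cx)$ defines a chain equivalence $s:\widehat F\to\mathcal C(\phi)$, homotopy inverse to $\mathrm{pr}$, with*
$$\tau(s)=-\tau(\mathrm{pr})=\sum_i(-1)^i\tau(u:D_i\to D_i).$$

*Proof.* (i) Since $u$ is invertible, $\phi$ is injective and $E_i=\phi(D_i)\oplus F_i$. Put $\beta=u^{-1}c$. For $x\in F_i$ the decomposition of $d_Ex$ is
$$d_Ex=\phi\beta x+\widehat dx,$$
so the differential of the cokernel is $\widehat d$.

(ii) Apply $d_E$ to this equation and take the component in $\phi(D)$. This gives $d_D\beta=-\beta\widehat d$, and hence
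$$ds(x)=(d_Ex-\phi\beta x,\ d_D\beta x)=(\widehat dx,\,-\beta\widehat dx)=s(\widehat dx).$$
Clearly $\mathrm{pr}\circ s=1$. The chain map
$$\widehat F\oplus\mathcal C(1_D)\to\mathcal C(\phi)\ ;\quad \big(x,(x',y)\big)\mapsto s(x)+(\phi x',y)$$
is triangular in the variables $x',x,y$, with diagonal entries $u,1,1$. It is therefore an isomorphism with the stated torsion. Finally, $\mathcal C(1_D)$ is contractible with zero torsion. ∎

## 2. Intersection with the stable manifolds

This section constructs a chain map from the cells of a finite complex over $M$ to the Novikov complex. The only Morse theory used is the following classical description of a compact cobordism ([M1, §§4, 7]; see [P3] for arbitrary gradients). A tilde denotes the cover pulled back from $\widetilde M$.

**Terminology 2.1.** Let $V\subset\overline M$ be the cobordism between regular heights $a<b$. Since $v$ is transverse, the handles of $V$ can be attached in order of index without changing $v$. This gives compact submanifolds
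$$V_{-1}\subset V_0\subset\dots\subset V_m=V$$
with the following properties.

- $V_{-1}$ is a collar of the bottom, and the flow enters each $V_i$ transversely through its upper boundary.
- The critical points in $V_i\setminus V_{i-1}$ are those of $V$ of index $i$. For each such $p$ the stable manifold $W^s(p)$ meets $V_i$ in a properly embedded compact disc, the cocore, which misses $V_{i-1}$.
- $H_i(\widetilde V_i,\widetilde V_{i-1})$ is free abelian on the classes $[p]$ of the cores of the lifted handles, and $\partial[p]=\sum_{q\in\widetilde V}n(p,q)[q]$.

Let $Y_i\subset\widetilde M$ be the union of $\widetilde V_i$ with the points of height $\le a$. Let $O_i$ be the open set of points which flow into $Y_i$. The flow maps $Y_i$ into itself, and carries each compact subset of $O_i$ into $Y_i$ in finite time. Together with excision this gives
$$H_i(O_i,O_{i-1})=H_i(Y_i,Y_{i-1})=H_i(\widetilde V_i,\widetilde V_{i-1}),$$
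compatibly with the boundary maps.

For $p\in\widetilde V$ of index $i$, the description of the cocore shows that $W^s(p)$ is a closed submanifold of $O_i$ which misses $O_{i-1}$. It has codimension $i$ and is cooriented by the unstable manifold. So each $x\in H_i(O_i,O_{i-1})$ has an intersection number $\langle x,p\rangle$ with $W^s(p)$. A core meets its own cocore once and misses the others, whence
$$x=\sum_{p\in\widetilde V}\langle x,p\rangle\,[p],\tag{1}$$
a finite sum. ∎

**Definition 2.2.** A map $\rho:X\to M$ from a finite $CW$ complex is *adjusted* if, for each $i$, the image of the skeleton $X^{(i)}$ misses the stable manifolds of the critical points of index $>i$. ∎

**Proposition 2.3.** (i) *An adjusted map determines a $\Lambda$-module chain map*
$$J_\rho:C(\widetilde X)\to C^{Nov}\ ;\quad e\mapsto\sum_p\langle\widetilde\rho(e),p\rangle\,p,$$
*where $e$ is an $i$-cell and $p$ runs over the index $i$ critical points in $\widetilde M$.*

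(ii) *Any map $X\to M$ can be adjusted by an arbitrarily small homotopy, fixed on a given subcomplex on which it is already adjusted.*

(iii) *Homotopic adjusted maps determine chain homotopic chain maps, the covers of $X$ being identified by the homotopy.*

*Proof.* (i) Let $Z\subset\widetilde X$ be a finite subcomplex containing $e$. In 2.1 take $b$ above $\widetilde\rho(Z)$, and any regular $a<b$. A point of $\widetilde\rho(Z^{(j)})$ either flows below height $a$ or converges to a critical point of $\widetilde V$ of index $\le j$. Thus $\widetilde\rho(Z^{(j)})\subset O_j$, and there is an induced chain map
$$C_j(Z)=H_j(Z^{(j)},Z^{(j-1)})\to H_j(O_j,O_{j-1}).$$
In particular $\langle\widetilde\rho(e),p\rangle$ is defined for $p\in\widetilde V$. Being an intersection number with $W^s(p)$, it does not depend on $a$, $b$ or the $V_j$. It vanishes if $p$ is higher than $\widetilde\rho(e)$, since $p$ is the lowest point of $W^s(p)$.

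By (1) the displayed chain map is $J_\rho$ with the terms below height $a$ omitted. Hence $J_\rho(e)$ has finitely many terms above height $a$, and $dJ_\rho(e)$ agrees with $J_\rho(de)$ above height $a$. As $a$ is arbitrary, $J_\rho$ is a chain map to $C^{Nov}$. It is $\Lambda$-linear because covering translations preserve intersection numbers.

(ii) Treat the cells outside the subcomplex in order of increasing dimension. A small homotopy on the boundary of an $i$-cell extends, using a thin collar, to a small homotopy on the cell. On the open cell approximate the resulting map by a smooth map transverse to the finitely many immersed stable manifolds in $M$, with error tending to zero at the boundary. Short geodesics give a homotopy to this approximation, fixed on the boundary. For stable manifolds of codimension $>i$, transverse means disjoint.

(iii) Adjust the homotopy $X\times[0,1]\to M$ relative to its ends by (ii), and apply (i). ∎

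## 3. Descent to the Cohn localization

Isomorphisms over $\widehat\Lambda$ will be replaced by isomorphisms over $\Lambda_\Sigma$ by truncating power series. We use the standard normal form [Cn, Chapter 7]: every matrix over $\Lambda_\Sigma$ is a product $\mu\sigma^{-1}\nu$, where $\mu,\sigma,\nu$ are matrices over $\Lambda$ and $\sigma$ is invertible over $\Lambda_\Sigma$. Part (i) below adapts an argument of Sheiham [Sh, 3.1].

**Proposition 3.1.** (i) *A matrix $T$ over $\Lambda_\Sigma$ which is invertible over $\widehat\Lambda$ is invertible over $\Lambda_\Sigma$.*

(ii) *Let $w$ be a chain map of bounded f.g. free $\Lambda_\Sigma$-module complexes. If $w$ is chain homotopic to an isomorphism over $\widehat\Lambda$, then it is chain homotopic to an isomorphism over $\Lambda_\Sigma$.*

*Proof.* (i) Suppose first that $T$ has entries in $\Lambda$. Truncate its inverse at a high power of $z$ to obtain a matrix $T'$ over $\Lambda$. Then $TT'$ and $T'T$ have entries in $A_\alpha[z]$ and are congruent to $1$ modulo $z$. Both belong to $\Sigma$, so $T$ is invertible over $\Lambda_\Sigma$.

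In general write $T=\mu\sigma^{-1}\nu$. Elementary operations over $\Lambda_\Sigma$ transform $\sigma\oplus(-T)$ into $\left(\begin{smallmatrix}\sigma&\nu\\\mu&0\end{smallmatrix}\right)$, to which the first case applies.

(ii) Let $\Theta=w+dk+kd$ be an isomorphism over $\widehat\Lambda$. Truncate $k$ to $k_0$ with entries in $\Lambda$, and put $w_0=w+dk_0+k_0d$. If the truncation is at a high enough power of $z$, then
$$\Theta^{-1}w_0-1=\Theta^{-1}\big(d(k_0-k)+(k_0-k)d\big)$$
has entries in $zP$. So $w_0$ is invertible over $\widehat\Lambda$, and hence over $\Lambda_\Sigma$ by (i). ∎

## 4. The comparison of $C^{Nov}$, $C^{FR}$ and $C^{Paj}$

We first specify the cell model of $M$, which is that of [FR], and then apply §§1–3 to it.

**Terminology 4.1.** Apply 2.1 with $[a,b]=[0,1]$, so that $V=M_N$, and give $N$ any $CW$ structure. Shrink the handles to their cores and make the attaching maps cellular. The result is a finite $CW$ complex $K\supset N$, with one further cell $e_p$ for each critical point, and a homotopy equivalence $\kappa:K\to M_N$ which is the identity on $N$ and maps $K^{(i)}$ into $V_i$. Thus
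$$\widetilde\kappa(\widetilde K^{(i)})\subset O_i,\qquad \widetilde\kappa_*(e_p)=[p]\in H_i(O_i,O_{i-1}).\tag{2}$$
By the cellular complex of $\widetilde M_N$ is meant $E=C(\widetilde K)$. It contains $D=C(\widetilde N)$, and the $i$-cells $e_p$ span $F_i$.

Choose a cellular map $\eta:N\to K$ and a homotopy $G$ in $M_N$ from the inclusion of the top, $x\mapsto z^{-1}x$, to $\kappa\eta$. Lifting $G$ determines a lift $z^{-1}\widetilde N\to\widetilde K$ of $\eta$, and so an $A$-module chain map $h_0:z^{-1}D\to E$. A *chain approximation* is any $A$-module chain map
$$h=h_0+dk+kd:z^{-1}D\to E$$
chain homotopic to $h_0$. The symbol $zh$ denotes the $\Lambda$-linear extension of $x\mapsto z\,h(z^{-1}x)$, whose matrices have entries in $zA$. Put
$$\phi=g-zh,\quad\phi_0=g-zh_0\ :\ \Lambda\otimes_AD\to\Lambda\otimes_AE.\qquad∎$$

**Construction 4.2.** Let
$$X=K\cup\big(N\times[0,1]\big),\qquad (x,0)\sim x,\quad (x,1)\sim\eta(x),$$
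and let $\rho:X\to M$ be given by $\kappa$ on $K$ and by $G$ on the cylinder.

The manifold $M$ is obtained from $M_N$ by attaching a cylinder in the same way, so $\rho$ is a homotopy equivalence. It is simple, by three standard facts: shrinking handles to cores is simple [M2, §9], simple equivalences glue to simple equivalences [Co, 23.1], and Whitehead torsion does not depend on the $CW$ structure [Ch]. Simplicity of $\rho$ will be used only to compute torsions.

Choose the basis cells of $K$ in $\widetilde K$. Lift the cylinder so that it starts at $\widetilde N$. It is then mapped into $z\widetilde M_N$ and ends in $z\widetilde K$. With suitable orientations of the cylinder cells, $C(\widetilde X)=\mathcal C(\phi_0)$. The images of the basis cells have the following heights.

| Cells | Summand of $C_i(\widetilde X)$ | Heights |
|---|---|---|
| cells $e_p$ | $F_i$ | $[0,1]$ |
| cells of $N$ | $D_i$ | $0$ |
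| cylinder cells | $D_{i-1}$ | $[-1,0]$ |

Since $\phi=\phi_0-d(zk)-(zk)d$, there is a simple isomorphism of chain complexes
$$\theta:\mathcal C(\phi)\to C(\widetilde X)\ ;\quad(x,y)\mapsto(x-zk\,y,\ y).$$
It has entries in $A_\alpha[z]$ and is congruent to $1$ modulo $z$. ∎

**Cokernel Theorem 4.3** ([R, 6.6]). *Over $\Lambda_\Sigma$ the inclusions $F_i\to E_i$ identify $C^{FR}(h)$ with $\operatorname{coker}(\phi)$. The projection $\mathrm{pr}:\mathcal C(\phi)\to C^{FR}(h)$ is a chain equivalence with torsion $-\Delta(h)$ and homotopy inverse*
$$s(x)=\big(x,\,-(1-zh_D)^{-1}cx\big).$$

*Proof.* Apply 1.1 with $u=1-zh_D\in\Sigma$ and $t=-zh_F$. ∎

**Isomorphism Theorem 4.4.** *For every transverse gradient $v$, every $CW$ structure on $N$ and every chain approximation $h$ there is an isomorphism of chain complexes*
$$I_h:\widehat\Lambda\otimes_{\Lambda_\Sigma}C^{FR}(h)\ \cong\ C^{Nov}$$
*whose matrices have entries in $P$ and are congruent to $1$ modulo $z$. If $h$ is gradient-like there is a basis-preserving isomorphism.*

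*Proof.* Choose $\epsilon>0$ so that no critical point has height in $[0,\epsilon]$. By 2.3 (ii) adjust $\rho$ by a homotopy so small that its lift changes heights by less than $\epsilon$ and keeps each $\widetilde K^{(i)}$ inside $O_i$. This is possible because $K$ is compact and $O_i$ is the preimage of an open subset of $\overline M$. From now on $\rho$ denotes the adjusted map. Put $J=J_\rho$, extend coefficients to $\widehat\Lambda$, and define the chain map
$$I_h=J\theta s.$$

A cell can meet $W^s(p)$ only if it reaches the height of $p$. The table in 4.2 and property (2) now give three conclusions.

1. Every basis cell lies below height $1+\epsilon$, so its image under $J$ involves only critical points of height $<1$. Thus $J$ has entries in $P$.
2. The basis cells of $N$ and of the cylinder lie below height $\epsilon$, so their images involve only critical points of negative height. Thus $J\equiv0$ modulo $z$ on these cells.
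3. The cell $e_p$ still represents $[p]\in H_i(O_i,O_{i-1})$. Thus $J(e_p)\equiv p$ modulo $z$, by (1).

Modulo $z$, therefore, both $J$ and $J\theta$ are the projection $D_i\oplus F_i\oplus D_{i-1}\to F_i$. The map $s$ has entries in $P$ and its $F_i$-component is the identity. Hence $I_h\equiv1$ modulo $z$, and $I_h$ is invertible, with inverse $\sum_{j\ge0}(1-I_h)^j$.

If $h$ is gradient-like the two differentials have the same matrices, so the identity matrices also define an isomorphism. ∎

**Invariance Theorem 4.5.** *Let $h,h'$ be chain approximations for $(f,v)$, for any two regular levels with any $CW$ structures. There is an isomorphism $C^{FR}(h)\cong C^{FR}(h')$ over $\Lambda_\Sigma$ with torsion $\Delta(h)-\Delta(h')$.*

*Proof.* Use primes for the constructions made with $h'$. The complex $C^{Nov}$ is the same in both cases, its basis elements changing only by elements of $\pi$. Choose a cellular map $\lambda:X\to X'$ with $\rho'\lambda\simeq\rho$. It is a simple homotopy equivalence. The map $\rho'\lambda$ is adjusted, so $J'\lambda_*\simeq J$ by 2.3 (iii). The chain equivalence
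$$w=\mathrm{pr}'\,(\theta')^{-1}\lambda_*\,\theta s:C^{FR}(h)\to C^{FR}(h')$$
is defined over $\Lambda_\Sigma$, and has torsion $\Delta(h)-\Delta(h')$ by 4.3. Since $s'\,\mathrm{pr}'\simeq1$, over $\widehat\Lambda$ we have
$$I_{h'}w\simeq J'\lambda_*\theta s\simeq J\theta s=I_h.$$
So $w$ is chain homotopic over $\widehat\Lambda$ to the isomorphism $I_{h'}^{-1}I_h$. By 3.1 (ii) it is chain homotopic to an isomorphism over $\Lambda_\Sigma$, necessarily with the same torsion. ∎

For a $C^0$-dense class of gradients, Pajitnov ([P2], [P3]) expressed the Novikov differentials rationally by constructing a gradient-like approximation $h^{gra}$. The *Pajitnov complex* $C^{Paj}$ is the $\Lambda_\Sigma$-module complex with these rational differentials,
$$d_F+zh^{gra}_F(1-zh^{gra}_D)^{-1}c.$$
When $\Lambda_\Sigma\to\widehat\Lambda$ is injective, for example when $\pi$ is abelian, it is the only based complex inducing $C^{Nov}$. In general the displayed formula is taken as the definition.

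**Corollary 4.6.** *If $C^{Paj}$ is defined, then for every chain approximation $h$ there is an isomorphism $C^{FR}(h)\cong C^{Paj}$ over $\Lambda_\Sigma$ with torsion $\Delta(h)-\Delta(h^{gra})$. There is a basis-preserving isomorphism for $h=h^{gra}$, and for every gradient-like $h$ if $\Lambda_\Sigma\to\widehat\Lambda$ is injective.*

*Proof.* We have $C^{Paj}=C^{FR}(h^{gra})$, so 4.5 applies. In the injective case, differentials which agree over $\widehat\Lambda$ agree over $\Lambda_\Sigma$. ∎

**Example 4.7.** Let $f:S^1\to S^1$ have degree 1, with one local maximum $p$, one local minimum $q$, and $N$ a single point $e$. The two flow lines leaving $p$ end at $q$ and $zq$, so $C^{Nov}$ has differential
$$dp=(1-z)q.$$
The complex $K$ is an edge from $e$ to $q$, so $d_F=1$ and $c=-1$. The top of the interval $M_N$ can be moved to either vertex. This gives two chain approximations, both induced by cellular maps:
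$$(h_D,h_F)=(1,0),\quad \widehat d=1\,;\qquad\qquad (h'_D,h'_F)=(0,1),\quad\widehat d\,'=1-z.$$
The second is gradient-like.

Any isomorphism $w$ from $C^{FR}(h)$ to $C^{FR}(h')$, over $\Lambda_\Sigma$ or $\widehat\Lambda$, satisfies $w_0=(1-z)w_1$. Its torsion is therefore $\tau(1-z)=\Delta(h)-\Delta(h')$. This is nonzero modulo $\pm\pi$, because the determinant $1-z\in\mathbb Z((z))$ is not of the form $\pm z^n$. So the simplicity assertions in [R, 6.7 and 6.10] both fail. The same two complexes arise on $S^1\times S^n$ for $n\ge2$, from the projection with a cancelling pair of critical points of indices 0 and 1 inserted. ∎

**Remark 4.8.** (i) The discrepancy originates in the proof of [R, 1.8 (ii)]. The torsion of an isomorphism of cokernels is there equated with that of the automorphism of $E$ inducing it. This omits the torsions of the two sequences $0\to D\to E\to\widehat F\to0$, which account for $\Delta(h)-\Delta(h')$.

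(ii) Since $I_h$, $\theta$ and $s$ are chain equivalences, so is
$$J:\widehat\Lambda\otimes_\Lambda C(\widetilde X)\to C^{Nov}.$$
This recovers the theorem of Novikov and Pajitnov [P1] on the chain homotopy type of $C^{Nov}$. Moreover
$$\tau(I_h)=\tau(J)+\Delta(h),$$
and the proof of 4.5 shows that $\tau(J)$ depends only on $(f,v)$. For the relation of this torsion to the closed orbits of the flow see [HL], [S1] and [S2].
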